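\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\South}{South}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\band}{band}
\DeclareMathOperator{\patch}{patch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cross}{cross}
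\DeclareMathOperator{\RT}{RT}
\newcommand{\Ht}{\widetilde H}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bX}{\mathbf X}

\title[Compact formulas for Macdonald polynomials of every shape]{Compact formulas for Macdonald polynomials\\ of every shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a positive formula for the modified Macdonald polynomial $\Ht_\lambda$ in which each term is a monomial times a product of multinomial and $t$-multinomial coefficients. For $|\lambda|=n$, the resulting monomial expansion has $(n!)^{o(1)}$ terms, uniformly in $\lambda$. It has $e^{O(n)}$ terms if the number of distinct parts of $\lambda$ is at most a fixed power of $\log n$. The earlier compact formulas need $n!$ terms for staircases and at least $\sqrt{n!}$ terms for squares. We also give a formula with $(n!)^{o(1)}$ terms for the integral form $J_\lambda$.
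\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\lambda(X;q,t)$ \cite{Mac} form a two-parameter basis of the ring of symmetric functions. Their integral forms $J_\lambda(X;q,t)$ have coefficients in $\mathbb Z[q,t]$, and the modified polynomials $\Ht_\lambda(X;q,t)$ have coefficients in $\mathbb N[q,t]$. Haglund, Haiman and Loehr \cite{HHL} made this positivity visible by writing $\Ht_\lambda$ as a sum over all fillings of a diagram. If $|\lambda|=n$, their formula uses $n!$ terms for the coefficient of $x_1\cdots x_n$.

Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW} shortened this sum by sorting the columns of equal height and compensating with $t$-multinomial coefficients. Mandelshtam \cite{Man} did the same for the queue inversion statistic. Garbali and Wheeler \cite{GW} obtained a shorter positive formula from a lattice model. Jin and Lin \cite{JL1} derived that formula, along with three variants, from their canonical tableaux, and they treated $P_\lambda$ in \cite{JL2}. These are the most compact positive formulas for general shapes that we know. For two-column shapes and hooks, Garsia and Haglund \cite{GH} and Yoo \cite{Yoo} express the coefficient of $x_1\cdots x_n$ as a sum over standard Young tableaux.

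All of the general formulas draw their savings from repeated parts. Suppose that the distinct parts $h_i$ of $\lambda$ have multiplicities $m_i$. The coefficient of $x_1\cdots x_n$ then takes $n!/\prod_i m_i!$ terms in \cite{CHMMW}, and at least $n!/\prod_i(m_i!)^{h_i}$ terms in \cite{GW,JL1}. For a square, both numbers are at least $\sqrt{n!}$. For a staircase nothing is saved, even after transposing the shape.

In this paper we give a positive formula that is compact for every shape. If $\lambda$ has $d$ distinct parts, then our main result (Theorem~\ref{thm:main}) expresses each coefficient of $\Ht_\lambda$ with at most
\[
C^n\,d^{\,Cn/\log\log n}
\]
terms, where $C$ is an absolute constant. This is $(n!)^{o(1)}$ for all $\lambda$, and it is singly exponential for rectangles and many other shapes. The formula never has more terms than those of \cite{CHMMW} and \cite{GW}. Its terms are indexed by tableaux, and their weights are explicit products. The tableaux can be recognized, and the weights written down, in polynomial time. Our second result (Theorem~\ref{thm:J}) is a formula with $(n!)^{o(1)}$ terms for $J_\lambda$. We do not reach a bound $C^n$ for all shapes, and our constant $C$ is large.

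The formula comes from three reductions. The first sums over the arrangements of each row of a rectangle, remembering only which entries take part in descents. The second sorts the values in a hierarchy of horizontal bands. The third sorts small interchangeable patches of the tableau. We regard the last two as the main contribution. They are inspired by nested dissection \cite{Geo} and by the ``Four Russians'' method \cite{ADKF}, respectively. The first adapts the decomposition of Denert's statistic due to Foata and Zeilberger \cite{FZ} (see Han \cite{Han} for words), together with the flips of Loehr and Niese \cite{LN}. The two-row polynomials that it evaluates are versions of the $q$-hit polynomials of rook theory; for other work on them see \cite{Hag,GW,Gar}.

Section~\ref{sec:def} fixes notation. Section~\ref{sec:H} states and proves the formula for $\Ht_\lambda$, and Section~\ref{sec:J} treats $J_\lambda$. In Section~\ref{sec:lower} we show that $t$-multinomial weights alone cannot give our bound, and we describe what remains open.

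\section{Definitions}\label{sec:def}

Let $\lambda$ be a partition of $n\ge3$. Following \cite{CHMMW}, its \emph{diagram} $\dg(\lambda)$ has bottom-justified columns of heights $\lambda_1,\lambda_2,\dots$ from left to right. Rows are numbered upward from $1$, and row $r$ has $k_r$ cells. Row $0$ and the rows above $\lambda_1$ are empty. Since $k_1\ge k_2\ge\cdots$, we have
\begin{equation}\label{eq:sparse}
\sum_{i\ge1}k_{ip}\le n/p\qquad(p\ge1).
\end{equation}
For a cell $u$, let $\leg(u)$ count the cells above $u$ in its column, let $\arm(u)$ count the cells to its right in its row, and let $\South(u)$ be the cell directly below it. We say that $u$ \emph{attacks} $v$ if $v$ is to the right of $u$ in the same row, or if $v$ is in the next row down and strictly to the left of $u$.

A \emph{filling} $\sigma$ assigns a positive integer to each cell. Its \emph{content} is the multiset of its entries, and $x^\sigma=\prod_u x_{\sigma(u)}$. A cell $u$ above row $1$ is a \emph{descent} if $\sigma(u)>\sigma(\South(u))$. Write $[\mathcal P]$ for $1$ or $0$ according as the statement $\mathcal P$ is true or false, and set
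\[
\maj(\sigma)=\sum_{u\text{ descent}}(\leg(u)+1),\qquad
\inv(\sigma)=\sum_{u\text{ attacks }v}[\sigma(u)>\sigma(v)]-\sum_{u\text{ descent}}\arm(u).
\]
Equivalently, $\inv(\sigma)$ is the sum of
\begin{equation}\label{eq:triple}
[\sigma(u)>\sigma(v)]+[\sigma(v)>\sigma(\South(u))]-[\sigma(u)>\sigma(\South(u))]
\end{equation}
over all pairs with $u$ to the left of $v$ in the same row. Here $\sigma(\South(u))=\infty$ if $u$ is in row $1$.

For a multiset $A$ of positive integers, $A(v)$ is the multiplicity of $v$, and $A({<}v)$ is the number of elements less than $v$. Let $\langle A>B\rangle$ be the number of pairs $(a,b)\in A\times B$ with $a>b$, counted with multiplicity. We use the same notation with other inequalities. If $|A|=m$, then $\binom{m}{A}_t$ is the $t$-multinomial coefficient with lower entries $A(v)$. It counts the arrangements of $A$ by inversions.

\begin{definition}
A \emph{tabloid} $Y$ assigns to each row $r$ a multiset $Y_r$ with as many elements as the row has cells. List each $Y_r$ in weakly increasing order. The \emph{pattern} of $Y$ records the sizes of the rows, and the outcome ($<$, $=$ or $>$) of comparing any two entries in the same row or in adjacent rows.

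Suppose the columns are divided into intervals $\Gamma_0,\dots,\Gamma_{D-1}$, numbered from left to right and called \emph{strips}. A \emph{split tabloid} $\bY=(Y^0,\dots,Y^{D-1})$ consists of a tabloid on each strip.
\end{definition}

A filling determines a split tabloid, and a split tabloid determines a tabloid by merging the strips. We say that the finer object lies \emph{over} the coarser one. Content and the monomial $x^Y$ are defined as for fillings.

\begin{definition}\label{def:pair}
A \emph{pair weight} is a function of fillings of the form
\begin{equation}\label{eq:pair}
\wt(\sigma)=\prod_{u\text{ attacks }v}\phi\bigl(\sigma(u),\sigma(v)\bigr)\prod_{u\text{ above row }1}\psi_u\bigl(\sigma(u),\sigma(\South(u))\bigr),
\end{equation}
where $\phi(a,b)$ and $\psi_u(a,b)$ depend only on whether $a<b$, $a=b$ or $a>b$. For a set $S$ of cells, let $\wt_S$ be the product of those factors whose two cells both lie in $S$. The pair weight is \emph{symmetric} if, for every $S$, the polynomial $\sum_{\tau:S\to\{1,2\}}x^\tau\wt_S(\tau)$ is symmetric in $x_1$ and $x_2$.
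\end{definition}

Given a pair weight, let $W(Y)$ and $W(\bY)$ be the total weights of the fillings over $Y$ and over $\bY$. If $Y$ is a tabloid on a strip $\Gamma$, let $W_\Gamma(Y)$ be the sum of $\wt_\Gamma$ over the fillings of $\Gamma$ over $Y$. Every factor compares entries in the same row or in adjacent rows, so $W_\Gamma(Y)$ depends only on the pattern of $Y$.

For two cells in different strips, whether one attacks the other depends only on their strips and rows. Hence the product of the factors joining different strips is a function $\chi(\bY)$ of the split tabloid, and
\begin{equation}\label{eq:split}
W(\bY)=\chi(\bY)\prod_iW_{\Gamma_i}(Y^i).
\end{equation}

\section{A compact formula for modified Macdonald polynomials}\label{sec:H}

Our starting point is the formula of Haglund, Haiman and Loehr, in the conventions of \cite[Theorem 3.1]{CHMMW}.

\begin{theorem}[{\cite[Theorem 2.2]{HHL}}]\label{thm:HHL}
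We have $\Ht_\lambda(X;q,t)=\sum_\sigma x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}$, summed over all fillings of $\dg(\lambda)$.
\end{theorem}

The weight $q^{\maj}t^{\inv}$ is the pair weight with
\begin{equation}\label{eq:Hweight}
\phi(a,b)=t^{[a>b]},\qquad \psi_u(a,b)=\bigl(q^{\leg(u)+1}t^{-\arm(u)}\bigr)^{[a>b]}.
\end{equation}
Group the columns of equal height into rectangles $R_0,\dots,R_{d-1}$, numbered from left to right. Let $R_i$ have height $h_i$ and width $m_i$, and let $a_{i,r}$ be the number of cells of row $r$ to the right of $R_i$. For the weight \eqref{eq:Hweight} we take these rectangles as the strips. Then $\chi(\bY)=t^{\cross(\bY)}$, where
\[
\cross(\bY)=\sum_{i<j}\sum_{r\ge1}\Bigl(\langle Y^i_r>Y^j_r\rangle+\langle Y^j_r>Y^i_{r-1}\rangle\Bigr).
\]

We now define the tableaux in our formula. They record which entries are tops and bottoms of descents, but not how these entries are matched.

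\begin{definition}\label{def:link}
Let $A$ and $B$ be multisets of the same size. A \emph{link} $\Lambda$ from $A$ to $B$ is a pair of decompositions $A=A^+\sqcup A^-$ and $B=B^+\sqcup B^-$ with $|A^+|=|B^+|$, such that $A^+>B^+$ and $A^-\le B^-$ term by term when all four are listed in weakly increasing order. Put $\des(\Lambda)=|A^+|$ and
\begin{align*}
\inv(\Lambda)&=\langle A^->B^-\rangle+\langle A^->A^+\rangle+\langle B^->B^+\rangle-\langle B^-\ge A^+\rangle,\\
\perm_t(\Lambda)&=\prod_{v}\binom{B(v)}{B^+(v)}_t\binom{B^+({<}v)-A^+({<}v)}{A^+(v)}_t\binom{B^-({\ge}v)-A^-({>}v)}{A^-(v)}_t .
\end{align*}
A \emph{marked tableau} $T$ is a split tabloid $\bY$ together with a link $\Lambda_{i,r}$ from $Y^i_r$ to $Y^i_{r-1}$ for every $i$ and every $2\le r\le h_i$. We set $x^T=x^{\bY}$ and
\begin{gather*}
\maj(T)=\sum_{i,r}(h_i-r+1)\des(\Lambda_{i,r}),\qquad
\perm_t(T)=\prod_i\binom{m_i}{Y^i_1}_t\ \prod_{i,r}\perm_t(\Lambda_{i,r}),\\
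\inv(T)=\cross(\bY)+\sum_{i,r}\bigl(\inv(\Lambda_{i,r})-a_{i,r}\des(\Lambda_{i,r})\bigr).
\end{gather*}
\end{definition}

We keep only the marked tableaux that are sorted in two ways. The first condition concerns the underlying tabloid.

\begin{definition}\label{def:band}
Let $P$ be the largest power of $2$ not exceeding $\lambda_1$. For $1\le r<2P$, let $p=p(r)$ be the largest power of $2$ dividing $r$. The \emph{band} $I_r$ consists of the rows $i$ with $r-p<i<r+p$. Its \emph{lower} and \emph{upper halves} are its rows below and above row $r$. If $p>1$, these halves are the bands $I_{r-p/2}$ and $I_{r+p/2}$.

An \emph{$r$-gap} of a tabloid $Y$ is a maximal interval of positive integers none of which occurs in row $r-p$, $r$ or $r+p$. We say that $Y$ is \emph{sorted at $r$} if the following holds: whenever $v<v'$ lie in the same $r$-gap and occur equally often in $I_r$, the value $v'$ occurs at least as often as $v$ in the upper half. Define
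\[
\band_r(Y)=\prod_{G}\prod_{s\ge1}\binom{N_{G,s,0}+\dots+N_{G,s,s}}{N_{G,s,0},\ \dots,\ N_{G,s,s}}.
\]
Here $G$ runs over the $r$-gaps, and $N_{G,s,j}$ counts the values in $G$ that occur $j$ times in the upper half and $s-j$ times in the lower half. We call $Y$ \emph{band-sorted} if it is sorted at every $r$, and we put $\band(Y)=\prod_r\band_r(Y)$.
\end{definition}

The second condition concerns the split tabloid. We state it for any division into $D$ strips. Put
\[
K=\max\bigl(2,\lfloor(\log n)^{1/3}\rfloor\bigr),\qquad g=K(K+1),\qquad H=\lceil\log_KD\rceil,
\]
and write the numbers of the strips in base $K$ with $H$ digits. A \emph{panel of level $j$} is the union of the strips whose numbers begin with a given string of $j$ digits. Thus the whole diagram is the only panel of level $0$, and the strips are the panels of level $H$.

\begin{definition}\label{def:patch}
Let $\bY$ be a split tabloid and let $1\le j\le H$. Give each entry a \emph{color}, namely the $j$th digit of its strip. Then merge the strips within each panel of level $j-1$, so that each row of such a panel becomes a multiset of colored entries.
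\begin{enumerate}
\item A \emph{wall} is a row whose number is divisible by $K$. A \emph{window} consists of the rows $iK,iK+1,\dots,(i+1)K$ of one panel of level $j-1$, for some $i\ge0$.
\item List the entries of a window in weakly increasing order, and select the values in positions $g,2g,3g,\dots$. The entries of the window equal to a selected value form a \emph{post}. The entries in a maximal interval of unselected values form a \emph{patch}, if there are any. A patch has fewer than $g$ entries.
\item We \emph{normalize} a patch by renumbering its rows $0,\dots,K$ and replacing its values by $1,2,\dots$ in order. Its \emph{frame} consists of the normalized patch with all colors outside the walls erased, together with the pattern of the entries of each color.
\end{enumerate}
List the patches by panel from left to right, then by window from bottom to top, and then by increasing values. Encode each normalized patch as the sorted list of its triples (value, row, color), and compare these lists lexicographically. We say that $\bY$ is \emph{sorted at level $j$} if, for every frame, the normalized patches with that frame appear in weakly increasing order. Define
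\[
\patch_j(\bY)=\prod_{F}\frac{\bigl(\sum_\pi M_\pi\bigr)!}{\prod_\pi M_\pi!}.
\]
Here $F$ runs over the frames, $\pi$ runs over the normalized patches with frame $F$, and $M_\pi$ is the number of times $\pi$ occurs. We call $\bY$ \emph{patch-sorted} if it is sorted at every level, and we put $\patch(\bY)=\prod_j\patch_j(\bY)$.
\end{definition}

A marked tableau $T$ is \emph{reduced} if its tabloid $Y$ is band-sorted and its split tabloid $\bY$ is patch-sorted. Let $\RT(\lambda)$ be the set of reduced tableaux, and put $\mult(T)=\band(Y)\patch(\bY)$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a partition of $n\ge3$ with $d$ distinct parts. Then
\begin{equation}\label{eq:main}
\Ht_\lambda(X;q,t)=\sum_{T\in\RT(\lambda)}x^T\,q^{\maj(T)}\,t^{\inv(T)}\,\perm_t(T)\,\mult(T),
\end{equation}
and every summand has nonnegative integer coefficients. There is an absolute constant $C$ such that the number of reduced tableaux of any given content is at most
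\begin{equation}\label{eq:bound}
C^n\,d^{\,Cn/\log\log n}.
\end{equation}
\end{theorem}

Since $d\le n$ and there are at most $2^n$ partitions of $n$, we obtain the following.

\begin{corollary}
The expansion of $\Ht_\lambda$ in monomial symmetric functions given by \eqref{eq:main} has $(n!)^{O(1/\log\log n)}$ terms in total, uniformly in $\lambda$. If $d\le(\log n)^c$ for a fixed $c$, it has $e^{O(n)}$ terms.
\end{corollary}

\begin{example}
We illustrate the three reductions separately.

(a) There are five links from $\{1,2,3\}$ to $\{1,2,3\}$:
\[
\begin{array}{c|ccccc}
(A^+,B^+)&(\emptyset,\emptyset)&(2,1)&(3,2)&(3,1)&(23,12)\\ \hline
t^{\inv(\Lambda)}\perm_t(\Lambda)&t^3&t^2&t&t(1+t)&1
\end{array}
\]
If both rows are $\{1,\dots,m\}$, there are $m!$ ways to match them into columns. The number of possible sets of descent pairs is the $m$th Bell number, and the number of links is the $m$th Catalan number.

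(b) For $\lambda=(3)$ and content $\{1,2,3\}$, the band-sorted columns, read upward, are $321$, $213$, $132$ and $123$. Their multiplicities are $1,2,2,1$, which gives $1+2q+2q^2+q^3$. For $\lambda=(3,2,1)$ and content $\{1,\dots,6\}$, exactly $30$ of the $60$ tabloids are band-sorted.

(c) Let $K=2$. Consider a patch made of five distinct values in one row that is not a wall, with two of color $0$ and three of color $1$. Its ten possible colorings all have the same frame. If $M$ patches have this frame, then sorting replaces $10^M$ colorings by $\binom{M+9}{9}$.
\end{example}

\begin{remark}
A filling determines a marked tableau by separating, in each pair of adjacent rows of a rectangle, the columns with a descent from the other columns. Every marked tableau arises in this way, as one sees by following the termwise matchings of Definition~\ref{def:link}.

The marked tableau of a filling depends only on its multiset of columns, and these multisets index the sorted tableaux of \cite{CHMMW}. In fact it depends only on the split tabloid and on the multiset of descent pairs (upper entry, lower entry) in each row of each rectangle. After reversing the alphabet, these data index the nonzero terms of \cite[Theorem 2]{GW} once the polynomials $\Phi$ there are written out as positive sums. In the notation of that paper, $s^i_{k+1}-s^i_k$ is the number of pairs $(i,k+1)$. So \eqref{eq:main} never has more terms than either formula.
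\end{remark}

We prove the three reductions in the next three subsections, and then combine them.

\subsection{Summing over the rows of a rectangle}

For words $w$ and $b$ of length $m$, thought of as a row and the row below it, put
\[
\des(w,b)=\sum_c[w_c>b_c],\qquad
\inv(w,b)=\sum_{c<c'}\bigl([w_c>w_{c'}]+[w_{c'}>b_c]-[w_c>b_c]\bigr).
\]
For a multiset $A$ of size $m$, let $\Phi(A,b;z)=\sum_w z^{\des(w,b)}t^{\inv(w,b)}$, where $w$ runs over the arrangements of $A$. The next lemma is the two-row form of the flips in \cite{LN,CHMMW}.

\begin{lemma}\label{lem:flip}
The polynomial $\Phi(A,b;z)$ does not depend on the order of the letters of $b$.
\end{lemma}

\begin{proof}
We show that exchanging $b_c$ and $b_{c+1}$ has no effect. Fix the letters of $w$ outside columns $c$ and $c+1$, and let $x\le y$ be the two remaining letters. The terms of $\inv(w,b)$ that involve exactly one of these two columns add up to a constant minus $(m-c-1)$ times the number of descents in the two columns. This constant depends on neither the order of $x,y$ nor that of $b_c,b_{c+1}$. After rescaling $z$, we may therefore assume that $m=2$.

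If $x=y$, then $\inv(w,b)=0$ and the claim is clear. If $x<y$, put $\epsilon_i=[x\le b_i<y]$. Summing over $w=xy$ and $w=yx$ gives
\[
\Phi=z^{[x>b_1]+[x>b_2]}\bigl(z^{\epsilon_2}t^{\epsilon_1}+z^{\epsilon_1}t^{1-\epsilon_1}\bigr).
\]
The last factor equals $z+t$ whenever $\epsilon_1\ne\epsilon_2$. Hence $\Phi$ is symmetric in $b_1$ and $b_2$.
\end{proof}

\begin{lemma}\label{lem:link}
If $b$ is an arrangement of $B$, then
\[
\Phi(A,b;z)=\sum_\Lambda z^{\des(\Lambda)}t^{\inv(\Lambda)}\perm_t(\Lambda),
\]
summed over the links from $A$ to $B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flip} we may take $b$ weakly decreasing. Give column $c$ the sign $+$ if $w_c>b_c$, and the sign $-$ otherwise. The signs split $A$ and $B$, and so define a link. Fix this link $\Lambda$. A word $w$ with link $\Lambda$ amounts to three independent choices:
\begin{itemize}
\item a sequence of signs that splits $b$ into $B^+$ and $B^-$;
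\item an arrangement $w^+$ of $A^+$ that is termwise greater than the decreasing arrangement of $B^+$;
\item an arrangement $w^-$ of $A^-$ that is termwise at most the decreasing arrangement of $B^-$.
\end{itemize}
We compute the contribution to $\inv(w,b)$ of the pairs $c<c'$ according to their signs. Below, $\inv(w^\pm)$ is the usual number of inversions of a word.

For signs $(+,-)$ we have $w_c>b_c\ge b_{c'}\ge w_{c'}$, so the contribution is $0$. For signs $(-,-)$ we have $w_{c'}\le b_c$, so the total contribution is $\inv(w^-)$.

For the remaining cases, note that if $c'$ has sign $+$ and $b_c\ge w_{c'}$, then $b_c>b_{c'}$, so $c<c'$ holds automatically. A pair with signs $(+,+)$ contributes $[w_c>w_{c'}]-[b_c\ge w_{c'}]$. These pairs therefore give $\inv(w^+)-\langle B^+\ge A^+\rangle$ in total. A pair with signs $(-,+)$ contributes $1+[w_c>w_{c'}]-[b_c\ge w_{c'}]$. Here $w_c>w_{c'}$ also implies $b_c\ge w_{c'}$. These pairs therefore give
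\[
\nu+\langle A^->A^+\rangle-\langle B^-\ge A^+\rangle,
\]
where $\nu$ is the number of pairs $c<c'$ with signs $(-,+)$.

It remains to sum over the three choices. The signs can be permuted freely among columns with equal $b_c$, so
\[
\sum t^\nu=t^{\langle B^->B^+\rangle}\prod_v\binom{B(v)}{B^+(v)}_t.
\]
To build $w^+$, place its values in increasing order. The copies of $v$ must go among the last $B^+({<}v)$ positions, of which $A^+({<}v)$ are already used. Each copy forms an inversion with every position to its left that is still empty after all copies of $v$ are placed, and these include the first $B^+({\ge}v)$ positions. Hence
\[
\sum t^{\inv(w^+)}=t^{\langle B^+\ge A^+\rangle}\prod_v\binom{B^+({<}v)-A^+({<}v)}{A^+(v)}_t.
\]
To build $w^-$, place its values in decreasing order. The copies of $v$ go among the first $B^-({\ge}v)$ positions, of which $A^-({>}v)$ are already used. Each copy forms an inversion with the empty positions to its right, and these include the last $B^-({<}v)$. Hence
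\[
\sum t^{\inv(w^-)}=t^{\langle A^->B^-\rangle}\prod_v\binom{B^-({\ge}v)-A^-({>}v)}{A^-(v)}_t.
\]
Multiplying these contributions gives $t^{\inv(\Lambda)}\perm_t(\Lambda)$.
\end{proof}

\begin{proposition}\label{prop:marked}
For the weight \eqref{eq:Hweight} and any split tabloid $\bY$,
\[
W(\bY)=\sum_{T\text{ over }\bY}q^{\maj(T)}t^{\inv(T)}\perm_t(T).
\]
The sum runs over marked tableaux and has at most $4^n$ terms.
\end{proposition}

\begin{proof}
We compute $W_{R_i}(Y^i)$ by summing over the arrangements of one row at a time, from the top down. By \eqref{eq:triple}, row $r\ge2$ contributes
\[
\Phi\bigl(Y^i_r,\,b;\ q^{h_i-r+1}t^{-a_{i,r}}\bigr),
\]
where $b$ is the arrangement of row $r-1$. This does not depend on the order of $b$, so it factors out of the remaining sum. Row $1$ contributes $\binom{m_i}{Y^i_1}_t$. The identity now follows from Lemma~\ref{lem:link} and \eqref{eq:split}. Each entry receives a sign in at most two links, which gives the bound $4^n$.
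\end{proof}

\subsection{Sorting the bands}

\begin{lemma}\label{lem:LLT}
The pair weight \eqref{eq:Hweight} is symmetric.
\end{lemma}

\begin{proof}
Fix a set $S$ of cells, and fix which of the vertically adjacent pairs in $S$ are descents. The factors $\psi_u$ are then constant. As in \cite[Section 3]{HHL}, each maximal vertical run of cells of $S$, with its prescribed descents, corresponds to a ribbon whose diagonals are indexed by the rows of the run. Order these ribbons by column. Two runs in the same column involve no equal or adjacent rows, so their relative order is irrelevant.

The fillings with the prescribed descents correspond to the semistandard fillings of this tuple of ribbons. The attacking pairs $(u,v)$ with $\tau(u)>\tau(v)$ correspond to their inversions. The generating function is thus an LLT polynomial, and LLT polynomials are symmetric \cite{LLT}, \cite[Section 3]{HHL}.
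\end{proof}

\begin{proposition}\label{prop:band}
For every symmetric pair weight,
\[
\sum_\sigma x^\sigma\wt(\sigma)=\sum_{Y\text{ band-sorted}}x^Y\band(Y)\,W(Y).
\]
\end{proposition}

\begin{proof}
Let $\omega_i$ be the product of the factors of \eqref{eq:pair} whose cell $u$ lies in row $i$. It depends only on rows $i$ and $i-1$. Fix $r$, put $p=p(r)$, and fix the fillings of rows $r-p$ and $r+p$. For a multiset $\alpha$, let $Z_r(\alpha)$ be the sum of $\omega_{r-p+1}\cdots\omega_{r+p}$ over the fillings of $I_r$ with content $\alpha$.

Suppose that neither $v$ nor $v+1$ occurs in the two fixed rows. Then $Z_r(\alpha)$ is unchanged when we exchange the multiplicities of $v$ and $v+1$ in $\alpha$. To see this, fix all other entries of the band, and let $S$ be the set of remaining cells. A factor with at most one cell in $S$ does not depend on how $S$ is filled with $v$ and $v+1$. The other factors form $\wt_S$, so Definition~\ref{def:pair} applies.

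We now prove the following statement by induction on $p$. The sum $Z_r(\alpha)$ is unchanged if we keep only the fillings that are sorted at every $r'\in I_r$, and multiply the weight of each by $\prod_{r'\in I_r}\band_{r'}$. These conditions and factors involve only the rows from $r-p$ to $r+p$.

If $p=1$, no value of an $r$-gap occurs in $I_r$, and there is nothing to prove. Let $p>1$, and fix the filling of row $r$. The corresponding part of $Z_r(\alpha)$ is
\[
\sum_{\beta,\gamma}Z_{r-p/2}(\beta)\,Z_{r+p/2}(\gamma),
\]
where $\beta\sqcup\gamma$ is $\alpha$ with the entries of row $r$ removed. By the preceding paragraph, both factors are invariant under permuting the values within an $r$-gap.

Consider the group of those permutations of the values of $\alpha$ that preserve $\alpha$, preserve each $r$-gap, and fix the values outside the gaps. It acts on the pairs $(\beta,\gamma)$ and preserves the summand. Each orbit contains exactly one pair that is sorted at $r$, and the size of the orbit is $\band_r$. Replace each orbit by that pair, and apply the induction hypothesis to the two halves. This proves the statement.

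The band $I_P$ contains the whole diagram, and rows $0$ and $2P$ are empty. The case $r=P$ is therefore the proposition.
\end{proof}

\begin{proposition}\label{prop:bandcount}
There are at most $e^{100n}$ band-sorted tabloids of any given content.
\end{proposition}

\begin{proof}
We reveal the tabloid by treating the bands in order of decreasing $p(r)$. When we reach $I_r$, we know its content and the contents of rows $r\pm p$. We must choose row $r$ and the contents of the two halves. Let $n_r$ be the number of cells in $I_r$, and put
\[
\kappa_r=k_{r-p}+k_r+k_{r+p},\qquad \theta=p^{-1/3}\le1.
\]
The number of choices for row $r$ is at most
\[
\binom{n_r}{k_r}\le(1+\theta)^{n_r}\theta^{-k_r}\le\exp\bigl(\theta n_r+\kappa_r\theta^{-2}\bigr).
\]

Once row $r$ is chosen, there are at most $\kappa_r+1$ gaps and at most $\kappa_r$ values outside the gaps. Attach to each value the vector in $\mathbb N^2$ of its multiplicities in the lower and upper halves. For each gap, and for each single value outside the gaps, record the multiset of nonzero vectors that occur. We know how often each value occurs in $I_r$, and the tabloid is sorted at $r$. These multisets therefore determine the contents of both halves.

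We have recorded at most $2\kappa_r+1$ multisets, and the sum of all their coordinates is at most $n_r$. The generating function for one multiset, by the sum of its coordinates, is $E(y)=\prod_{s\ge1}(1-y^s)^{-(s+1)}$. So there are at most $e^{\theta n_r}E(e^{-\theta})^{2\kappa_r+1}$ possibilities. Since $\sum_{s\ge1}se^{-s\xi}=(2\sinh(\xi/2))^{-2}\le\xi^{-2}$ for $\xi>0$, we have
\[
\log E(e^{-\theta})\le\sum_{j\ge1}\frac1j\sum_{s\ge1}2s\,e^{-\theta js}\le\frac2{\theta^2}\sum_{j\ge1}\frac1{j^3}\le\frac3{\theta^2}.
\]
Thus the logarithm of the number of choices at $r$ is at most $2\theta n_r+(7\kappa_r+3)\theta^{-2}$.

Now fix $p$ and sum over the $r$ with $p(r)=p$. There are $P/p\le n/p$ of them. Their bands are disjoint, so $\sum n_r\le n$, and \eqref{eq:sparse} gives $\sum\kappa_r\le2n/p$. The sum is therefore at most $19np^{-1/3}$. Summing over $p=1,2,4,\dots$ gives at most $19n/(1-2^{-1/3})<100n$.
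\end{proof}

\subsection{Sorting the patches}

In this subsection the pair weight and the strips are arbitrary. A \emph{tabloid of level $j$} is a split tabloid whose strips are the panels of level $j$. The tabloids of level $j$ over a fixed tabloid $\bX$ of level $j-1$ are the colorings of $\bX$ that have the correct number of entries of each color in each row of each panel. The windows, posts and patches of Definition~\ref{def:patch}, with their colors ignored, depend only on $\bX$. The sorting condition at level $j$ and the number $\patch_j$ depend only on the tabloid of level $j$.

\begin{lemma}\label{lem:patch}
Let $\bX$ be a tabloid of level $j-1$. Then $W(\bX)=\sum_{\bY}\patch_j(\bY)\,W(\bY)$, summed over the tabloids of level $j$ over $\bX$ that are sorted at level $j$.
\end{lemma}

\begin{proof}
We start from $W(\bX)=\sum_{\bY}W(\bY)$, summed over all tabloids of level $j$ over $\bX$. If two patches have the same frame, we can recolor each so that their normalized forms are exchanged. This changes no color in a wall, so it does not disturb any other patch. It also preserves the number of entries of each color in each row of each patch. The result is again a tabloid of level $j$ over $\bX$, with the same frames in the same places.

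These exchanges generate an equivalence relation. Each class has exactly one member $\bY$ that is sorted at level $j$, and its size is $\patch_j(\bY)$. It suffices to show that $W$ is constant on each class. We use \eqref{eq:split}, with the panels of level $j$ as strips.

Let $\Gamma$ be a panel of level $j$. Its entries are those of one color in a panel of level $j-1$. Any two adjacent rows lie in a common window, and the posts and patches of this window occupy disjoint intervals of values. The pattern of $\Gamma$ on these two rows is thus determined by the patterns of that color in the successive posts and patches. These are unchanged, so the factor $W_\Gamma$ is unchanged.

Next consider $\chi(\bY)$. The factors that join different panels of level $j-1$ depend only on $\bX$. The other factors come from attacking pairs with different colors in one panel of level $j-1$. The rows and colors of two such entries decide whether one attacks the other. Pairs that lie within a wall are unchanged. Every other pair lies in exactly one window.

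If the two entries are not in a common patch, the posts or patches containing them decide how their values compare. The product over these pairs depends only on the number of entries of each color in each row of each post and patch, so it is unchanged. The remaining pairs give one factor for each patch, which depends only on the normalized patch. An exchange merely permutes these factors.
\end{proof}

\begin{lemma}\label{lem:patchcount}
There is an absolute constant $C_1$ such that the sum in Lemma~\ref{lem:patch} has at most $C_1^{\,n}$ terms.
\end{lemma}

\begin{proof}
Given $\bX$, we encode $\bY$ by four pieces of data.

(i) \emph{The colors of the entries in the walls.} By \eqref{eq:sparse} there are at most $K^{n/K}\le2^n$ possibilities.

(ii) \emph{The number of entries of each color in each row of each post and patch.} The total of each color in each row of a panel is known. So in each window we may omit the patch above the last post, or the only patch if there is no post. A window with $w$ entries has at most $w/g$ posts, and hence at most $2w/g$ posts and patches that are not omitted. Each of them requires $K(K+1)=g$ numbers. Every entry lies in at most two windows. We therefore record at most $4n$ nonnegative integers with sum at most $2n$, and there are at most $\binom{6n}{2n}\le2^{6n}$ possibilities.

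(iii) \emph{The pattern of each panel of level $j$.} For each pair of adjacent rows, list their entries in weakly increasing order. For each entry, record its row and whether it equals the preceding entry. Every entry is listed at most twice, so there are at most $4^{2n}$ possibilities.

(iv) \emph{The number $M_\pi$ of occurrences of each normalized patch $\pi$.} A normalized patch is determined by listing its entries in weakly increasing order, and recording for each its row, its color and whether it equals the preceding entry. This is a word of length less than $g$ in an alphabet of size $2g$. So there are at most $Q=(2g)^g$ normalized patches. Each occurs at most $2n$ times, which gives at most $(2n+1)^Q$ possibilities. Since $g=O((\log n)^{2/3})$, we have $Q=n^{o(1)}$, and hence $(2n+1)^Q=e^{O(n)}$.

These data determine $\bY$. All entries of a post are equal, so (ii) gives the colors in the posts. Now take a patch, a color and a row. The corresponding entries occupy consecutive positions in the sorted row of a panel of level $j$, and (ii) tells us which positions. The pattern of that color in the patch can therefore be read from (iii). Together with (i) and $\bX$, this determines the frame of every patch. Finally, the patches with a given frame appear in weakly increasing order, so (iv) determines each of them.
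\end{proof}

Applying these two lemmas for $j=1,\dots,H$ in turn gives the following.

\begin{proposition}\label{prop:patch}
For every pair weight, every division into $D$ strips and every tabloid $Y$,
\[
W(Y)=\sum_{\bY}\patch(\bY)\,W(\bY),
\]
summed over the patch-sorted split tabloids over $Y$. The sum has at most $C_1^{\,nH}$ terms.
\end{proposition}

\subsection{The proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:HHL}, Lemma~\ref{lem:LLT} and Proposition~\ref{prop:band},
\[
\Ht_\lambda(X;q,t)=\sum_{Y\text{ band-sorted}}x^Y\band(Y)\,W(Y).
\]
Expand each $W(Y)$ by Proposition~\ref{prop:patch}, with the $d$ rectangles as strips. Then expand each $W(\bY)$ by Proposition~\ref{prop:marked}. This gives \eqref{eq:main}. Every summand has nonnegative coefficients. Since there is no cancellation and $\Ht_\lambda$ is a polynomial in $t$, we also have $\inv(T)\ge0$.

By Propositions~\ref{prop:bandcount}, \ref{prop:patch} and \ref{prop:marked}, the number of reduced tableaux of a given content is at most $e^{100n}\,C_1^{\,nH}\,4^n$. We have $K^2\ge K+1>(\log n)^{1/3}$, so
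\begin{equation}\label{eq:levels}
H\le1+\frac{\log D}{\log K}\le1+\frac{6\log D}{\log\log n}.
\end{equation}
Taking $D=d$ gives \eqref{eq:bound}. \qed

\begin{remark}
At most $d^n$ split tabloids lie over a given tabloid. If we omit the patches, we therefore get a simpler formula, summed over all band-sorted marked tableaux, with $e^{O(n)}d^n$ terms for each monomial. Since $d\le\sqrt{2n}$, this is already at most $e^{O(n)}\sqrt{n!}$ for every shape. The further gain from the patches appears only for large $n$. We have not tried to optimize the constants.
\end{remark}

\section{A compact formula for integral Macdonald polynomials}\label{sec:J}

The two sorting steps also apply to $J_\lambda$. A filling is \emph{nonattacking} if $\sigma(u)\ne\sigma(v)$ whenever $u$ attacks $v$. Put $f_u=q^{\leg(u)+1}t^{\arm(u)+1}$ and $\eta(\lambda)=\sum_i(i-1)\lambda_i$. For a nonattacking filling $\sigma$, let $\mathrm{Eq}(\sigma)$ be the set of cells $u$ above row $1$ with $\sigma(u)=\sigma(\South(u))$, and define
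\[
\wt_J(\sigma)=q^{\maj(\sigma)}\,t^{\eta(\lambda)-\inv(\sigma)}\,(1-t)^{n-|\mathrm{Eq}(\sigma)|}\prod_{u\in\mathrm{Eq}(\sigma)}(1-f_u).
\]
Haglund, Haiman and Loehr \cite[Section 8]{HHL} proved that
\begin{equation}\label{eq:HHLJ}
J_\lambda(X;q,t)=\sum_{\sigma\text{ nonattacking}}x^\sigma\wt_J(\sigma).
\end{equation}

In this section each of the $\ell$ columns of $\dg(\lambda)$ is a strip, so a split tabloid is the same as a filling. A filling $\sigma$ with tabloid $Y$ is \emph{reduced} if $Y$ is band-sorted and $\sigma$ is patch-sorted. We put $\mult(\sigma)=\band(Y)\patch(\sigma)$.

\begin{theorem}\label{thm:J}
Let $\lambda$ be a partition of $n\ge3$ with $\ell$ parts. Then
\[
J_\lambda(X;q,t)=\sum_{\sigma}x^\sigma\wt_J(\sigma)\mult(\sigma),
\]
summed over the reduced nonattacking fillings of $\dg(\lambda)$. For an absolute constant $C$, at most $C^n\ell^{\,Cn/\log\log n}$ of these fillings have any given content. In particular, the monomial expansion of $J_\lambda$ has $(n!)^{O(1/\log\log n)}$ terms.
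\end{theorem}

\begin{proof}
Extend $\wt_J$ by zero to all other fillings. It is then $t^{\eta(\lambda)}(1-t)^\ell$ times the pair weight given by
\[
\begin{array}{c|ccc}
&a<b&a=b&a>b\\ \hline
\phi(a,b)&1&0&t^{-1}\\
\psi_u(a,b)&1-t&1-f_u&(1-t)t^{-1}f_u
\end{array}
\]
To show that this weight is symmetric, we expand it in chromatic quasisymmetric functions, following Haglund and Wilson \cite{HW}. The table gives $\psi_u=(1-f_u)+(f_u-t)\phi$. So for any set $S$ of cells, $\sum_\tau x^\tau\wt_S(\tau)$ is a linear combination of sums
\begin{equation}\label{eq:chrom}
\sum_\tau x^\tau\prod_{(u,v)\in\mathcal E}\phi\bigl(\tau(u),\tau(v)\bigr),
\end{equation}
where $\mathcal E$ consists of all attacking pairs in $S$ and some of the pairs $(u,\South(u))$ in $S$.

Order the cells by reading the rows from top to bottom, each from left to right. A cell $u$ attacks exactly the cells that come after $u$ and before $\South(u)$, or all later cells if $u$ is in row $1$. It follows that if $u,v,w\in S$ appear in this order and $(u,w)\in\mathcal E$, then $(u,v)$ and $(v,w)$ lie in $\mathcal E$. Thus $(S,\mathcal E)$ is the incomparability graph of a natural unit interval order, and \eqref{eq:chrom} is $t^{-|\mathcal E|}$ times its chromatic quasisymmetric function. Shareshian and Wachs \cite[Theorem 4.5]{SW} proved that this function is symmetric for every such graph.

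The formula now follows from \eqref{eq:HHLJ} and Propositions~\ref{prop:band} and \ref{prop:patch}. The bound follows from Propositions~\ref{prop:bandcount} and \ref{prop:patch}, together with \eqref{eq:levels} for $D=\ell$.
\end{proof}

Dividing by the usual hook product gives a formula of the same length for $P_\lambda$. For comparison, take a staircase and the monomial $x_1\cdots x_n$. The formulas for $P_\lambda$ in \cite{CHMMW,Man,JL2} then have $n!$ terms. Macdonald's tableau formula \cite[Chapter VI]{Mac} has one term for each standard Young tableau, and there are $(n!)^{1/2-o(1)}$ of these. When $\lambda$ has repeated parts and $n$ is small, those formulas can be shorter than that of Theorem~\ref{thm:J}.

\section{Lower bounds and an open problem}\label{sec:lower}

The formulas of \cite{CHMMW,GW,JL1} use only $t$-multinomial coefficients as weights, while ours also uses ordinary ones. Some enlargement of this kind is necessary.

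\begin{proposition}
Suppose that $\Ht_\lambda$ is written as a sum of terms, each a monomial $x^\alpha q^at^b$ times a product of $t$-multinomial coefficients. Then, for each content $\alpha$, there are at least as many terms as there are tabloids of content $\alpha$.
\end{proposition}

\begin{proof}
Order the positive integers cyclically, starting just after $\sigma(\South(u))$; in row $1$, use the usual order. The expression \eqref{eq:triple} is $1$ if $\sigma(v)$ comes strictly before $\sigma(u)$ in this order, and is $0$ otherwise. Filling the rows from the bottom up, and each row from left to right, we see that exactly one filling over each tabloid has $\inv(\sigma)=0$. The coefficient of $x^\alpha$ in $\Ht_\lambda(X;1,0)$ is therefore the number of tabloids of content $\alpha$. At $q=1$ and $t=0$, each term contributes $0$ or $1$ to this coefficient.
\end{proof}

For a rectangle, Proposition~\ref{prop:marked} attains this lower bound up to a factor of $4^n$. For the $k\times k$ square and the monomial $x_1\cdots x_n$, the lower bound is $n!/(k!)^k\ge\sqrt{n!}$, whereas Theorem~\ref{thm:main} uses $e^{O(n)}$ terms.

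The proof of Theorem~\ref{thm:main} remains valid if the weight $q^{h_i-r+1}$ of a descent in row $r$ of $R_i$ is replaced by an independent variable $z_{i,r}$. If $\lambda$ has $\ell$ parts, all distinct, then $2^{n-\ell}$ different monomials in these variables occur in the coefficient of $x_1\cdots x_n$. Any formula for this refinement whose terms are monomial in the $z_{i,r}$ needs at least that many terms. Among such formulas, ours has the right order $2^{\Theta(n)}$ when the parts are distinct and $\ell\le(\log n)^c$.

The natural remaining question is whether an explicit positive formula with $e^{O(n)}$ terms exists for every shape. We have neither proved nor disproved this. For staircases our bound is $\exp(O(n\log n/\log\log n))$. The loss comes from recording the patterns of the panels at each of the $H$ levels in Lemma~\ref{lem:patchcount}. By Propositions~\ref{prop:band} and \ref{prop:bandcount}, it would be enough to find such a formula for the polynomial $W(Y)$ of a single tabloid.

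\end{document}
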